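\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title{Graph Series, Telescoping, and Indefinite Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Jennings-Shaffer, and Milas evaluated the graph series of type $D_4$, $D_5$, and $E_6$ and showed that they are mixed mock modular forms. We give a short proof of their theorem. The indefinite theta identities for $D_4$ and $D_5$ follow together from one telescoping sum and the triple product identity, with no Bailey pairs and no modular forms. We also give short proofs of their formulas for $A_7$ and $A_8$.
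\end{abstract}
\maketitle

\section{Introduction and statement of results}

Arc spaces and vertex algebras produce many $q$-hypergeometric series whose modular behavior cannot be seen from their definition. One such family was studied by Bringmann, Jennings-Shaffer, and Milas \cite{BJM}. For a simple graph $\Gamma$ with nodes $1,\dots,r$ and for $0<|q|<1$, the \emph{graph series} is
\begin{equation}\label{graph}
H_\Gamma(q):=\sum_{\bm n\in\N_0^r}\frac{q^{\sum_{\{i,j\}}n_in_j+n_1+\dots+n_r}}{(q)_{n_1}\cdots(q)_{n_r}},
\end{equation}
where $\{i,j\}$ runs over the edges and $(a)_n:=\prod_{j=0}^{n-1}(1-aq^j)$. Our purpose is to simplify the proof of their main result \cite[Theorem 1.4]{BJM}, which concerns three Dynkin diagrams with a trivalent node.

\begin{theorem}\label{main}
The following identities hold:
\begin{align}
H_{D_4}(q)&=\frac1{(q)_\infty^4}\sum_{n,m\ge0}(-1)^{n+m}(2n+1)q^{\frac{n^2+3n}2+2nm+\frac{3m^2+5m}2},\label{D4}\\
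H_{D_5}(q)&=\frac1{(q)_\infty^5}\Biggl(\sum_{n,m\ge0}-\sum_{n,m<0}\Biggr)(-1)^n(n+1)^2q^{\frac{n^2+3n}2+3nm+3m^2+4m},\label{D5}\\
H_{E_6}(q)&=\frac{q^{-1}}{(q)_\infty^3}\sum_{n\ge1}\frac{nq^n}{1-q^n}.\label{E6}
\end{align}
Normalized by the factors $q^{5/6}$, $q^{7/8}$, and $q^{7/8}$, respectively, these series are mixed mock modular forms.
\end{theorem}

\begin{remark}
The introduction of the arXiv version of \cite{BJM} has $(-1)^{n+1}$ in \eqref{D5} and $(q)_\infty^2$ in \eqref{E6}. These are misprints, as $H_\Gamma(q)=1+rq+O(q^2)$ shows. The formulas above are the ones proved in Sections 6 and 8 of that paper.
\end{remark}

The hard part is \eqref{D5}. In \cite{BJM}, Bailey's lemma turns $H_{D_5}$ into a Lerch-type sum. Both sides are then completed, their non-holomorphic parts and transformation laws are matched, and their difference is placed in a trivial space of modular forms. Identity \eqref{D4} is deduced separately from a theorem of Andrews on concave compositions.

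Other proofs can be extracted from the literature. The series $q(q)_\infty^2H_{D_5}(q)$ generates Andrews' smallest parts function $\spt(n)$, and \eqref{D5} is equivalent to an identity of Garvan \cite[Section 2]{Garvan}. His proof uses a formula for the spt-crank, a ${}_2\phi_1$ transformation, and two steps of the Bailey chain. Ji and Zhao \cite{JZ} proved the corresponding identity for the rank by the Bailey transform, using Warnaar's partial theta identity and a Bailey pair that comes from Slater's work. On this route one must still pass from the rank to $\spt$. Likewise, \eqref{D4} is a limiting case of a formula of Hikami and Lovejoy \cite[Theorem 4.1]{HL}, which rests on a Bailey pair of Andrews and a conjugate Bailey pair of Lovejoy.

We use the same auxiliary variable as \cite{Garvan,HL}, but none of these tools. One telescoping sum shows that in both cases the Laurent coefficients in this variable satisfy
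\begin{equation}\label{rec}
C_d(k)=q^{\frac{k(k+1)}2}\bigl(1-q^{2k+2}\bigr)+q^{k+1}C_d(k+d)\qquad(k\ge1),
\end{equation}
with $d=3$ for $D_4$ and $d=2$ for $D_5$. Iterating \eqref{rec} produces the two double sums. The only identities that we quote are those of Euler and Jacobi in \eqref{EJ}.

Solving a $q$-difference equation coefficient by coefficient is a classical method. Its closest use is by Mortenson and Zwegers \cite[Section 2]{MZ}, for a family that contains our function for $D_4$. They derive their equation from a Hecke--Appell expansion in \cite{HL}, itself proved with Bailey pairs. Here the equation comes straight from the defining series, and it covers $D_5$ as well.

Modular forms are needed only for the last sentence of Theorem \ref{main}. For $D_4$ and $D_5$ that assertion is also known from work of Rhoades \cite{Rhoades} and Bringmann \cite{Bringmann}. We do not quote those results, and instead read it off from \eqref{D4} and \eqref{D5} using the general theory of indefinite theta functions.

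Telescoping also shortens the proof of the other result highlighted in the abstract of \cite{BJM}, namely Theorem 1.1 there. The original argument uses several sum of tails identities, whereas Euler's identity turns out to be enough.

\begin{theorem}\label{typeA}
With $D(q):=\sum_{n\ge1}\frac{q^n}{1-q^n}$ and $G(q):=\sum_{n\ge0}((q)_n-(q)_\infty)$,
\[
H_{A_7}(q)=\frac{G(q)+(q)_\infty D(q)+(q)_\infty-1}{q(1-q)(q)_\infty^4},\qquad
H_{A_8}(q)=\frac{3D(q)-2G(q)+(q)_\infty-1}{q^2(q)_\infty^4}.
\]
\end{theorem}

Section 2 reduces the graph series to single sums and states the results that we quote. Section 3 contains the main argument, which gives \eqref{D4} and \eqref{D5}. In Section 4 we finish the proof of Theorem \ref{main}, and in Section 5, which is independent of Sections 3 and 4, we prove Theorem \ref{typeA}. Section 6 poses a question.

\section{Preliminaries}

\subsection{$q$-series results}
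Euler's identity (for $|z|<1$) and Jacobi's triple product identity (for $z\ne0$) read \cite[Corollary 2.2 and Theorem 2.8]{Andrews}
\begin{equation}\label{EJ}
\sum_{n\ge0}\frac{z^n}{(q)_n}=\frac1{(z)_\infty},\qquad
(q)_\infty(qz)_\infty\bigl(z^{-1}\bigr)_\infty=\sum_{k\in\Z}q^{\frac{k(k+1)}2}(-z)^k.
\end{equation}

\subsection{Graph series}
The series \eqref{graph} converges absolutely, and as in \cite{BJM} we sum it from the leaves inward. Suppose that a path with $\ell$ nodes, called an \emph{arm}, hangs from a node with summation index $n$. Summing over the arm gives a factor $L_\ell(n)$, where $L_0=1$ and $L_{\ell+1}(n)=\sum_{m\ge0}q^{(n+1)m}L_\ell(m)/(q)_m$. By Euler's identity and the geometric series,
\begin{equation}\label{arms}
L_1(n)=\frac{(q)_n}{(q)_\infty},\quad
L_2(n)=\frac1{(1-q^{n+1})(q)_\infty},\quad
L_3(n)=\frac{q^{-n-1}}{(q)_\infty}\left(\frac{(q)_n}{(q)_\infty}-1\right).
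\end{equation}
The arms at the trivalent nodes of $D_4$, $D_5$, and $E_6$ have lengths $(1,1,1)$, $(1,1,2)$, and $(1,2,2)$. Hence $(q)_\infty^3H_\Gamma(q)$ equals, respectively,
\begin{equation}\label{single}
\sum_{n\ge0}q^n(q)_n^2,\qquad
\sum_{n\ge0}\frac{q^n(q)_n}{1-q^{n+1}},\qquad
\sum_{n\ge0}\frac{q^n}{(1-q^{n+1})^2}.
\end{equation}

\subsection{Modularity results}
This subsection is used only in Section 4. Write $q=e^{2\pi i\tau}$, $v:=\operatorname{Im}\tau$, and $\eta:=q^{1/24}(q)_\infty$. Modular forms have weight in $\frac12\Z$, live on congruence subgroups, and may have poles at the cusps. Harmonic Maass forms are the weak Maass forms of \cite[Section 3]{BF}. Each of them splits into a holomorphic and a non-holomorphic part, $h=h^++h^-$, and $h^+$ is called a \emph{mock modular form}. Examples are the constants and $E_2:=1-24\sum_{n\ge1}\frac{nq^n}{1-q^n}$, the holomorphic part of the weight two form $E_2-\frac3{\pi v}$. As in \cite{BJM}, a \emph{mixed mock modular form} is a finite sum of products of a modular form and a mock modular form. The summands may have different weights.

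We quote two general facts. The first is a special case of the surjectivity of the operator $\xi_\kappa h:=2iv^\kappa\,\overline{\partial h/\partial\overline\tau}$, due to Bruinier and Funke \cite[Theorem 3.7]{BF}.

\begin{proposition}\label{BFprop}
For $\kappa\in\{\frac12,\frac32\}$, every unary theta function of weight $2-\kappa$ equals $\xi_\kappa h$ for some harmonic Maass form $h$ of weight $\kappa$.
\end{proposition}

The second is Zwegers' completion of indefinite theta functions, in the polynomial version of Roehrig and Zwegers \cite{RZ}. Let $Q(x,y)$ be an indefinite quadratic form whose three coefficients are positive rational numbers. Complete the square in both ways,
\[
Q=s_1^2-t_1^2=s_2^2-t_2^2,
\]
where $t_1$ and $t_2$ are positive multiples of $x$ and $y$, respectively. Let $\Lambda\subset\Q^2$ be a translate of $\Z^2$, let $\chi$ be a periodic function on $\Lambda$, and put $E(w):=2\int_0^we^{-\pi u^2}du$. For a polynomial $g(x,y)$ define
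\begin{align*}
\Theta[g]&:=\sum_{(x,y)\in\Lambda}\bigl(\sgn(x)+\sgn(y)\bigr)\chi\,g\,q^Q,\\
W_i[g]&:=\sum_{(x,y)\in\Lambda}\Biggl(\sum_{k\ge0}\frac{E^{(k)}(2t_i\sqrt v)}{k!\,(4\pi\sqrt v)^k}\,\partial_{t_i}^kg-\sgn(t_i)g\Biggr)\chi\,q^Q,
\end{align*}
where $\partial_{t_i}$ is taken with $s_i$ fixed.

\begin{proposition}\label{RZprop}
These series converge absolutely. If $g$ is homogeneous of degree at most two and $g^*:=g-\frac1{16\pi v}(\partial_{s_1}^2-\partial_{t_1}^2)g$, then
\[
\widehat\Theta[g]:=\Theta[g^*]+W_1[g^*]+W_2[g^*]
\]
transforms with weight $1+\deg g$ on a congruence subgroup and is bounded at the cusps.
\end{proposition}

This is \cite[Lemmas 3.1 and 3.6]{RZ}, with $B(c_1,\cdot)=2t_1$ and $B(c_2,\cdot)=-2t_2$ in the notation used there. One takes the lattice $N\Z^2$ with $N$ sufficiently divisible, so that $\Lambda$ is a finite union of cosets in the dual lattice on which $\chi$ is constant. The series attached to the cosets transform under the Weil representation and are bounded as $v\to\infty$.

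\section{$D_4$ and $D_5$ graph series and the proof of \eqref{D4} and \eqref{D5}}

For $c\in\C$ set
\[
U_c(z):=\sum_{n\ge0}q^n(qz)_n\bigl(qz^{-1}\bigr)_n\bigl(cq^{n+1}\bigr)_\infty.
\]
The terms are $O(|q|^n)$ locally uniformly in $z\ne0$, so $U_c$ is holomorphic on $\C\setminus\{0\}$. Clearly $U_c(z^{-1})=U_c(z)$, and \eqref{single} says that
\begin{equation}\label{HU}
U_0(1)=(q)_\infty^3H_{D_4}(q),\qquad U_q(1)=(q)_\infty^4H_{D_5}(q).
\end{equation}

\begin{lemma}\label{telescope}
With $a:=qz$ and $b:=z^{-1}$,
\[
b(b-c)(1-a)U_c(qz)-a(a-c)(1-b)U_c(z)=(b-a)\bigl((c)_\infty-(a)_\infty(b)_\infty\bigr).
\]
\end{lemma}

\begin{proof}
The $n$-th term on the left is $q^n(a)_n(b)_n(cq^{n+1})_\infty$ times
\[
b(b-c)(1-aq^n)-a(a-c)(1-bq^n)=(b-a)(a+b-c-abq^n).
\]
Since $q^n(a+b-c-abq^n)=(1-cq^n)-(1-aq^n)(1-bq^n)$, this term equals $(b-a)(T_n-T_{n+1})$ with $T_n:=(a)_n(b)_n(cq^n)_\infty$. Now sum over $n\ge0$.
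\end{proof}

Define
\[
F_3(z):=q(q)_\infty(1-z)U_0(z),\qquad F_2(z):=q(q)_\infty(1-z)\bigl(1-z^{-1}\bigr)U_q(z),
\]
and write $F_d(z)=\sum_{k\in\Z}C_d(k)(-z)^k$.

\begin{proposition}\label{coefficients}
For $d\in\{2,3\}$ and $k\ge1$,
\[
C_d(k)=\sum_{j\ge0}q^{\frac{k(k+1)}2+(d+1)jk+\frac{d(d+1)}2j^2+j}\bigl(1-q^{2k+2dj+2}\bigr).
\]
\end{proposition}

\begin{proof}
In Lemma \ref{telescope} take $c=0$ if $d=3$ and $c=q$ if $d=2$, and multiply by $(q)_\infty/(qz)$. By the triple product identity, the result in both cases is
\[
F_d(z)-q(-qz)^{-d}F_d(qz)=\left(1-\frac1{qz^2}\right)\Biggl(\sum_{k\in\Z}q^{\frac{k(k+1)}2}(-z)^k-(q)_\infty(c)_\infty\Biggr).
\]
Comparing coefficients of $(-z)^k$ for $k\ge1$ gives \eqref{rec}. The $C_d(k)$ are bounded by $\max_{|z|=1}|F_d(z)|$, so the remainder tends to zero when \eqref{rec} is iterated. Thus
\[
C_d(k)=\sum_{j\ge0}q^{j(k+1)+\frac{dj(j-1)}2}\,q^{\frac{(k+dj)(k+dj+1)}2}\bigl(1-q^{2(k+dj)+2}\bigr),
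\]
which is the claim.
\end{proof}

\begin{proof}[Proof of \eqref{D4} and \eqref{D5}]
The symmetry of $U_c$ gives $C_3(1-k)=C_3(k)$ and $C_2(-k)=C_2(k)$. Therefore, by \eqref{HU},
\begin{align}
q(q)_\infty^4H_{D_4}(q)&=-F_3'(1)=\sum_{n\ge0}(-1)^n(2n+1)\,C_3(n+1),\label{first}\\
q(q)_\infty^5H_{D_5}(q)&=-\tfrac12F_2''(1)=\sum_{n\ge0}(-1)^n(n+1)^2\,C_2(n+1).\label{second}
\end{align}
Let $e_4(n,m)$ and $e_5(n,m)$ be the exponents of $q$ in \eqref{D4} and \eqref{D5}. Proposition \ref{coefficients} states that
\begin{align*}
C_3(n+1)&=q\sum_{j\ge0}\bigl(q^{e_4(n,2j)}-q^{e_4(n,2j+1)}\bigr),\\
C_2(n+1)&=q\sum_{j\ge0}\bigl(q^{e_5(n,j)}-q^{e_5(-n-2,-j-1)}\bigr).
\end{align*}
So \eqref{first} is \eqref{D4}. The factor $(-1)^n(n+1)^2$ is invariant under $n\mapsto-n-2$ and vanishes at $n=-1$, so \eqref{second} is \eqref{D5}.
\end{proof}

\begin{remark}
Both specializations of Lemma \ref{telescope} have known counterparts. For $c=0$ it is the difference equation of the colored Jones polynomial of the trefoil (see \cite{Hikami} and \cite[Section 2]{MZ}). For $c=q$ it corresponds to the functional equation of the universal mock theta function $g_3$ (see \cite[(7.3)]{MZ}).
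\end{remark}

\section{$E_6$, modularity, and the proof of Theorem \ref{main}}

The third sum in \eqref{single} equals $q^{-1}\sum_{m,n\ge1}nq^{mn}$. This proves \eqref{E6}, and shows that $q^{7/8}H_{E_6}(q)=(1-E_2)/(24\eta^3)$ is mixed mock modular.

For the other two series, call a finite sum $\sum_j\theta_jh_j^-$ a \emph{correction of weight $\kappa$} if the $\theta_j$ are modular forms, the $h_j$ are harmonic Maass forms, and each $\theta_jh_j$ has weight $\kappa$. It suffices to show that $\widehat\Theta[g]-\Theta[g]$ is a correction of weight $1+\deg g$ for the relevant $g$. Indeed, in that case
\[
\Theta[g]-\sum_j\theta_jh_j^+=\widehat\Theta[g]-\sum_j\theta_jh_j.
\]
The left-hand side is holomorphic, and the right-hand side is modular with at most exponential growth at the cusps. So both are a modular form, and $\Theta[g]$ is mixed mock modular.

\begin{lemma}\label{wall}
For $\alpha,\beta\in\{0,1\}$, the function $W_i[s_i^\alpha t_i^\beta]$ is a correction of weight $1+\alpha+\beta$.
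\end{lemma}

\begin{proof}
Both $s=s_i$ and $t=t_i$ are rational linear forms multiplied by square roots of rational numbers. Hence $\Lambda$ splits into finitely many sets on which $\chi$ is constant and $s$ and $t$ run independently through arithmetic progressions. On each set the sum is a constant times
\[
\Bigl(\sum_ss^\alpha q^{s^2}\Bigr)R,\qquad R:=\sum_t\rho_\beta\,q^{-t^2},
\]
where
\begin{align*}
\rho_0&:=E(2t\sqrt v)-\sgn(t)=-2t\int_v^\infty w^{-\frac12}e^{-4\pi t^2w}dw,\\
\rho_1&:=t\rho_0+\frac{e^{-4\pi t^2v}}{2\pi\sqrt v}=\frac1{4\pi}\int_v^\infty w^{-\frac32}e^{-4\pi t^2w}dw.
\end{align*}
The integral formulas are checked by differentiating in $v$. The sum over $s$ is a unary theta function of weight $\alpha+\frac12$. The integrals show that $R$ has the shape of a non-holomorphic part in weight $\beta+\frac12$, and that $\xi_{\beta+1/2}R$ is a multiple of $\sum_tt^{1-\beta}q^{t^2}$. By Proposition \ref{BFprop}, $R=h^-$ for a harmonic Maass form $h$ of that weight.
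\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For $D_4$ take
\[
Q=\tfrac12x^2+2xy+\tfrac32y^2,\qquad (x,y)=\bigl(n+\tfrac12,m+\tfrac12\bigr),\qquad \chi=(-1)^{n+m}.
\]
Then $Q=e_4(n,m)+1$. By \eqref{D4} and the symmetry $(x,y)\mapsto(-x,-y)$, we get $\Theta[x]=2q^{5/6}\eta^4H_{D_4}(q)$. Since $x^*=x$ is a linear combination of $s_i$ and $t_i$, Lemma \ref{wall} shows that $\widehat\Theta[x]-\Theta[x]$ is a correction of weight two.

For $D_5$ take
\[
Q=3\bigl(y+\tfrac x2\bigr)^2-\tfrac14x^2=\tfrac12(x+3y)^2-\tfrac32y^2,\quad (x,y)=\bigl(n+1,m+\tfrac16\bigr),\quad \chi=(-1)^n.
\]
Then $Q=e_5(n,m)+\frac{13}{12}$, and \eqref{D5} gives $\Theta[x^2]=2q^{7/8}\eta^5H_{D_5}(q)$. We use two reflections of $\Lambda$, which also underlie the cancellations in \cite[Section 6]{BJM}. The map $(x,y)\mapsto(-x,x+y)$ fixes $s_1$ and $\chi$ and negates $t_1$. As $E$ is odd, $W_1[g]=0$ whenever $g$ is even in $t_1$. The map $(x,y)\mapsto(-x-6y,y)$ fixes $t_2$ and negates both $s_2$ and $\chi$, because $6y$ is an odd integer. So $W_2[g]=0$ whenever $g$ is even in $s_2$.

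In particular, $\Theta[1]=\widehat\Theta[1]$ is a modular form of weight one. Moreover, $x=2t_1=\sqrt2\,s_2-\sqrt6\,t_2$ and $(x^2)^*=x^2+\frac1{2\pi v}$, so
\[
\widehat\Theta\bigl[x^2\bigr]-\Theta\bigl[x^2\bigr]=\frac{\Theta[1]}{2\pi v}-4\sqrt3\,W_2[s_2t_2].
\]
Both terms are corrections of weight three: the first because $-\frac3{\pi v}$ is the non-holomorphic part of $E_2-\frac3{\pi v}$, and the second by Lemma \ref{wall}. Dividing $\Theta[x]$ by $2\eta^4$ and $\Theta[x^2]$ by $2\eta^5$ completes the proof.
\end{proof}

\section{$A_7$ and $A_8$ graph series and the proof of Theorem \ref{typeA}}

Abbreviate $P:=(q)_\infty$, $D:=D(q)$, $G:=G(q)$, and put $p_n:=(q^{n+1})_\infty=P/(q)_n$. Euler's identity gives
\begin{equation}\label{tails}
\sum_{m\ge0}z^m(1-p_m)=\frac1{1-z}\left(1-\frac P{(qz)_\infty}\right).
\end{equation}
Letting $z\to1$ yields $\sum_{m\ge0}(1-p_m)=D$. By the definition of $G$, we also have $\sum_{m\ge0}(p_m^{-1}-1)=G/P$.

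\begin{proof}[Proof of Theorem \ref{typeA}]
The middle node of $A_7$ carries two arms of length three. By \eqref{arms},
\[
q^2P^3H_{A_7}(q)=\sum_{n\ge0}q^{-n}w_n,\qquad w_n:=p_n+p_n^{-1}-2=O\bigl(|q|^{2n}\bigr).
\]
From $p_{n-1}=(1-q^n)p_n$ we get $w_{n-1}-w_n=q^n(p_{n-1}^{-1}-p_n)$. Hence
\[
\bigl(q^{-1}-1\bigr)\sum_{n\ge0}q^{-n}w_n=\sum_{n\ge1}\bigl(p_{n-1}^{-1}-p_n\bigr)-w_0=\frac GP+D+1-\frac1P,
\]
which is the first formula.

Each of the two middle nodes of $A_8$ carries one arm of length three. By \eqref{arms} and \eqref{tails},
\[
q^2P^4H_{A_8}(q)=\sum_{m,n\ge0}q^{mn}(1-p_m)(1-p_n)=(1-P)D+\sum_{n\ge1}\frac{N_n}{1-q^n},
\]
where $N_n:=(1-(q)_n)(1-p_n)=1+P-(q)_n-p_n$. Write $\frac1{1-q^n}=1+\frac{q^n}{1-q^n}$. Since $N_0=0$, the first part contributes $\sum_{n\ge0}N_n=D-G$. The second contributes
\[
(1+P)D-\sum_{n\ge1}\bigl((q)_{n-1}-(q)_n\bigr)-\sum_{k,n\ge1}q^{kn}p_n=(1+P)D-(1-P)-G,
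\]
because $\sum_{n\ge1}q^{kn}p_n=(q)_{k-1}-P$ by Euler's identity. The total is $3D-2G+P-1$.
\end{proof}

\section{Conclusion and open questions}

The indefinite theta functions attached to $D_4$ and $D_5$ come from one recursion and differ only in its step $d$. The recursion \eqref{rec} has a unique bounded solution for every $d\ge1$, given by the sum in Proposition \ref{coefficients}. For $d=1$ this solution is $q^{k(k+1)/2}$, the coefficient in the triple product identity. We have not identified the remaining cases:

\smallskip
\emph{Do the solutions of \eqref{rec} with $d\ge4$ also compute graph series?}

\end{document}
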